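\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K_\Gamma}
\newcommand{\dd}{\mathrm d}
\newcommand{\oY}{\overline Y}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
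\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal localisation of Wannier bases in Hilbert modules, with and without polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For symmetry groups of polynomial growth, Ludewig and Thiang showed that a spectral subspace has a rapidly decaying Wannier basis exactly when its Hilbert module over the group $C^*$-algebra is free. We prove that freeness yields an exponentially localised basis for every group and every elliptic Hamiltonian, and we find how much decay the converse requires. A finite $d$-th moment suffices for groups of growth degree $d$, and a finite first moment suffices for hyperbolic groups. Both exponents are optimal. For a lattice in $\mathrm{Sol}$, the converse fails even for exponentially localised bases.
\end{abstract}

\section{Introduction}

The occupied states of a crystalline insulator form a spectral subspace of a $\ZZ^d$-periodic Hamiltonian on $L^2(\RR^d)$. A \emph{Wannier basis} describes this subspace by finitely many orbitals and their translates, and it is useful to the extent that these orbitals are localised. Exponentially decaying orbitals exist precisely when the Bloch bundle is trivial \cite{Brouder,Kuchment}. In dimensions two and three there is a sharp dichotomy, since a non-trivial bundle already rules out orbitals with a finite second moment \cite{MPPT}.

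Ludewig and Thiang \cite{LT} extended the link between topology and localisation to nonabelian symmetry groups, replacing the Bloch bundle by a Hilbert module. Their theorem concerns groups of polynomial growth and orbitals of Schwartz class. Can the decay be made exponential? How little decay already forces triviality? And what remains true for groups of faster growth, such as the symmetry groups of hyperbolic lattices? This paper addresses these three questions.

\medskip
\noindent{\bf Basic Setup.} A countable group $\Gamma$ acts by isometries on a complete connected Riemannian manifold $X$, effectively, properly discontinuously and with compact quotient. The Hamiltonian $D$ is a $\Gamma$-invariant self-adjoint elliptic differential operator of any positive order, acting on an equivariant Hermitian bundle $E$. The set $S\subset\Spec(D)$ is compact and separated from the remaining spectrum.
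\medskip

We write $p$ for the spectral projection of $S$ and $L^2_S(X,E)$ for its range. Following \cite{LT}, we attach to $S$ the module
\[
P_S:=L^2_S(X,E)\cap L^2_\Gamma(X,E)
\]
over the reduced group $C^*$-algebra $C^*_r(\Gamma)$, where $L^2_\Gamma(X,E)$ is Roe's Hilbert module (see \S\ref{sec:module}). A family $w=(w_1,\dots,w_n)$ in $L^2_S(X,E)$ is a \emph{Wannier basis with $n$ generators} if the translates $\gamma w_j$ form an orthonormal basis of $L^2_S(X,E)$. It is a \emph{Wannier frame} if they form a tight frame with frame constant one.

By the Milnor--\v Svarc lemma, $\Gamma$ is finitely generated and quasi-isometric to $X$. Fix a word length $L$, with balls $B_R\subset\Gamma$, and a bounded fundamental domain $\cF\subset X$. The \emph{tail} of $w$ is
\[
t_w(R):=\Bigl(\sum_{j=1}^n\ \sum_{L(\gamma)>R}\|w_j\|^2_{L^2(\gamma\cF)}\Bigr)^{1/2}.
\]
We call $w$ \emph{exponentially localised} if the $w_j$ are smooth and there is $\alpha>0$ such that
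\begin{equation}\label{eq:exploc}
\sum_{\gamma\in\Gamma}e^{2\alpha L(\gamma)}\sup_{\gamma\cF}|\nabla^kw_j|^2<\infty\qquad\text{for all $j$ and all $k\ge0$}.
\end{equation}
Such functions are of Schwartz class in the sense of \cite{LT}. Finally, let $\rho(R)$ be the largest $C^*_r(\Gamma)$-norm of a unit vector in $\ell^2(B_R)$, so that $\rho(R)\le|B_R|^{1/2}$. The group has \emph{subexponential decay} \cite{KPT} if $\rho(R)^{1/R}\to1$. This holds for all groups of subexponential growth and all groups with the rapid decay property (RD).

\begin{theorem}\label{thm:main}
In the Basic Setup, $P_S$ is a finitely generated projective $C^*_r(\Gamma)$-module. For $n\in\NN$ and $s>0$, consider the following assertions.
\begin{enumerate}
\item[\rm(i)] $P_S$ is free of rank $n$.
\item[\rm(ii)] There is an exponentially localised Wannier basis with $n$ generators.
\item[\rm(iii)$_s$] There is a Wannier basis $w$ with $n$ generators and $t_w(R)=o(R^{-s})$.
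\end{enumerate}
They are related as follows.
\begin{enumerate}
\item[\rm(a)] For every $\Gamma$, {\rm(i)} implies {\rm(ii)}.
\item[\rm(b)] If $\Gamma$ has subexponential decay, then {\rm(i)} and {\rm(ii)} are equivalent.
\item[\rm(c)] If $|B_R|=O(R^d)$, then {\rm(i)}, {\rm(ii)} and {\rm(iii)}$_{d/2}$ are equivalent.
\item[\rm(d)] If $\Gamma$ is word-hyperbolic, then {\rm(i)}, {\rm(ii)} and {\rm(iii)}$_{1/2}$ are equivalent.
\end{enumerate}
\end{theorem}

The tail condition in (iii)$_s$ holds whenever the moments $\int_X d(x_0,x)^{2s}|w_j(x)|^2\,\dd x$ are finite. Part (c) therefore strengthens both implications of \cite[Thm.~1.1]{LT}. We also prove a quantitative form, with a version for frames, in \S\ref{sec:tails}. For instance, if $\Gamma$ has subexponential growth and $P_S$ is not free, then every Wannier basis satisfies
\begin{equation}\label{eq:lower}
t_w(R)^2>\frac1{9\,|B_{2R}|}\qquad\text{for all }R\ge R_0,
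\end{equation}
with $R_0$ independent of the basis.

One would like to replace $o$ by $O$ in (c) and (d), and to drop the hypothesis on $\Gamma$ in (b). None of this is possible.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is a Hamiltonian of Laplace type for which $P_S$ is not free, although there is a Wannier basis $w$ with the stated decay.
\begin{enumerate}
\item[\rm(a)] $\Gamma=\ZZ^d$ with $d\notin\{1,3\}$, or $\Gamma=\ZZ^d\rtimes\ZZ_2$ with any $d\ge1$, and $t_w(R)=O(R^{-d/2})$.
\item[\rm(b)] $\Gamma$ is the fundamental group of a closed orientable hyperbolic surface, $L^2_S(X,E)$ is a lowest Landau level on $X=\HH^2$, and $t_w(R)=O(R^{-1/2})$.
\item[\rm(c)] $\Gamma=\ZZ^2\rtimes\ZZ$ is a lattice in $X=\mathrm{Sol}$, and $w$ is exponentially localised.
\end{enumerate}
\end{theorem}

In particular, the theorem of \cite{LT} becomes false if its growth assumption is simply deleted. The two exceptions in (a) are genuine: for $\ZZ$ there is no obstruction, and for $\ZZ^3$ the critical exponent is $s=1$ \cite{MPPT}. We do not determine the critical exponent of every individual group, such as the Heisenberg group. Nor do we claim that subexponential decay is necessary for (ii) to imply (i).

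After the constructions of \S\ref{sec:algebras}--\S\ref{sec:module}, we prove the two converse results in \S\ref{sec:tails}--\S\ref{sec:hyperbolic} and deduce Thm.~\ref{thm:main} in \S\ref{sec:main}. The examples of Thm.~\ref{thm:sharp} occupy \S\ref{sec:examples}.

\section{Algebras of exponentially local operators}\label{sec:algebras}

For a separable Hilbert space $H$, let $\Gamma$ act on $\ell^2(\Gamma,H)$ by left translations. A bounded invariant operator $T\colon\ell^2(\Gamma,H)\to\ell^2(\Gamma,H')$ has a block matrix of the form $T(g,h)=T_{h^{-1}g}$. It has \emph{propagation at most $R$} if $T_\gamma=0$ for $L(\gamma)>R$. We write $T_{\le R}$ for the operator obtained by deleting the blocks with $L(\gamma)>R$, and set
\[
\|T\|_2^2:=\sum_{\gamma}\|T_\gamma\|_{\rm HS}^2,\qquad t_T(R):=\|T-T_{\le R}\|_2 .
\]
We have $(T^*)_\gamma=(T_{\gamma^{-1}})^*$, and $\|T\|_2$ is the Hilbert--Schmidt norm of the restriction of $T$ to the fibre over the identity $e$. Hence
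\begin{equation}\label{eq:two}
\|T^*\|_2=\|T\|_2,\qquad t_{T^*}=t_T,\qquad\|T'T\|_2\le\|T'\|\,\|T\|_2 .
\end{equation}
The pointwise norm of $T\xi$ is at most the convolution of $|\xi|$ with $\gamma\mapsto\|T_\gamma\|$. Therefore
\begin{equation}\label{eq:rho}
\|T\|\le\rho(R)\|T\|_2\qquad\text{if $T$ has propagation at most $R$.}
\end{equation}

For an invariant projection $q$, the number $\dim_\Gamma q:=\|q\|_2^2$ is the von Neumann dimension of its range. If $V$ is an invariant partial isometry defined on $\ell^2(\Gamma,\CC^n)$, then
\begin{equation}\label{eq:dim}
\|1-V^*V\|_2^2=n-\|V\|_2^2=n-\dim_\Gamma VV^* .
\end{equation}

Let $\cK(H,H')$ be the norm closure of the invariant operators with finite propagation and compact blocks. Then $\cA:=\cK(\CC,\CC)$ is a copy of $C^*_r(\Gamma)$. The space $\cK(\CC,H)$ is a Hilbert $\cA$-module with inner product $(T|T')=T^*T'$, and $\cK(H,H')$ is the space of compact maps between these modules.

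\begin{definition}
Let $M$ denote multiplication by $L$. A bounded invariant operator $T$ is \emph{exponentially local, of radius $r>0$,} if the function $t\mapsto e^{itM}Te^{-itM}$ extends from $(-r,r)$ to a norm-holomorphic function $T(z)$ on the disc $|z|<r$.
\end{definition}

\begin{lemma}\label{lem:local}
Invariant operators of finite propagation are exponentially local. Exponential locality is preserved by sums, products, adjoints and holomorphic functional calculus. If $T$ is exponentially local of radius $r>\alpha>0$, then
\begin{equation}\label{eq:weight}
\|e^{\alpha M}T\xi\|\le\|T(-i\alpha)\|\,\|e^{\alpha M}\xi\|,
\end{equation}
and every bounded invariant $V$ satisfies
\begin{equation}\label{eq:tail}
t_{TV}(2R)\le\|T\|\,t_V(R)+\|T(-i\alpha)\|\,\|V\|_2\,e^{-\alpha R}.
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $e^{izM}$ multiplies $T(g,h)$ by $e^{iz(L(g)-L(h))}$, and $|L(g)-L(h)|\le L(h^{-1}g)$. This gives the first claim. For products, adjoints and functional calculus, the required extensions are $T'(z)T(z)$, $T(\bar z)^*$ and $f(T(z))$. The last is defined on a smaller disc, by upper semicontinuity of the spectrum.

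By the identity theorem, $T(-i\alpha)$ has the matrix $e^{\alpha L(g)}T(g,h)e^{-\alpha L(h)}$. This proves \eqref{eq:weight}. It follows that $\|1_{\Gamma\setminus B_{2R}}T1_{B_R}\|\le\|T(-i\alpha)\|e^{-\alpha R}$. Splitting $V=(V-V_{\le R})+V_{\le R}$ now gives \eqref{eq:tail}.
\end{proof}

The next lemma is L\"owdin's orthogonalisation \cite{Lowdin} in the form we need.

\begin{lemma}\label{lem:lowdin}
Let $q\in\cK(H,H)$ be an exponentially local projection. Suppose that $T\in\cK(\CC^n,H)$ has finite propagation and $\|q-qTT^*q\|<1$. Then there is an exponentially local $V\in\cK(\CC^n,H)$ with $VV^*=q$. If $\dim_\Gamma q=n$, then also $V^*V=1$.
\end{lemma}

\begin{proof}
The operator $b=qTT^*q+1-q$ is positive, invertible and commutes with $q$. Put $V=b^{-1/2}qT$, and apply Lemma~\ref{lem:local} and \eqref{eq:dim}.
\end{proof}

\section{The Hilbert module of a spectral subspace}\label{sec:module}

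Put $\cH=L^2(\cF,E)$. Cutting a section into its pieces over the sets $\gamma\cF$ identifies $L^2(X,E)$ with $\ell^2(\Gamma,\cH)$. The map $T\mapsto T\delta_e$ then identifies $\cK(\CC,\cH)$ with a dense subspace of $L^2(X,E)$. This subspace is Roe's module $L^2_\Gamma(X,E)$, see \cite{Roe} and \cite[\S3]{LT}.

A family $w=(w_1,\dots,w_n)$ is a Wannier frame exactly when
\[
W\colon\ell^2(\Gamma,\CC^n)\longrightarrow L^2(X,E),\qquad\delta_\gamma\otimes e_j\longmapsto\gamma w_j,
\]
is bounded with $WW^*=p$. It is a Wannier basis when, in addition, $W^*W=1$. In that case $\dim_\Gamma p=n$ by \eqref{eq:dim}. Note that $t_w=t_W$.

The following is a Combes--Thomas estimate \cite{CT}. It needs no assumption on $\Gamma$, because it bounds operator norms and not integral kernels.

\begin{proposition}\label{prop:CT}
We have $p\in\cK(\cH,\cH)$. Moreover, there is $r>0$ such that $D^kp$ is exponentially local of radius $r$ for every $k\ge0$.
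\end{proposition}

\begin{proof}
Choose a real $\chi\in C_c^\infty(X)$ whose translates sum to one, and put $\varphi(x)=\sum_\gamma L(\gamma)\chi(\gamma^{-1}x)$. Then $\varphi-M$ is bounded, and so are all derivatives of $\varphi$ of positive order. Since $e^{iz(\varphi-M)}$ is entire in $z$, we may use $\varphi$ in place of $M$ to test exponential locality.

Let $m$ be the order of $D$. By cocompactness, the domain of $D$ is the Sobolev space $H^m(X,E)$ \cite{Shubin}. We have
\[
e^{iz\varphi}De^{-iz\varphi}=D+K(z),\qquad K(z)=\sum_{j=1}^mz^jD_j,
\]
where the $D_j$ have order at most $m-1$ and bounded coefficients. Let $\zeta\notin\Spec(D)$. On any disc where $\|K(z)(D-\zeta)^{-1}\|\le\frac12$, the function
\[
z\longmapsto(D-\zeta)^{-1}\bigl(1+K(z)(D-\zeta)^{-1}\bigr)^{-1}
\]
is the holomorphic extension required for $(D-\zeta)^{-1}$. One disc serves for all $\zeta$ on a contour separating $S$ from the rest of the spectrum. The second claim follows from the formula $D^kp=\frac1{2\pi i}\oint\zeta^k(\zeta-D)^{-1}\dd\zeta$.

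For the first claim, fix $\alpha$ with $\sum_\gamma e^{-\alpha L(\gamma)}<\infty$. The interpolation inequality $\|u\|_{H^{m-1}}\le\varepsilon\|Du\|+C_\varepsilon\|u\|$ shows that $\|D_j(D-i\lambda)^{-1}\|\to0$ as $\lambda\to\infty$. For large $\lambda$, the resolvent $G=(D-i\lambda)^{-1}$ is therefore exponentially local of radius greater than $\alpha$. By \eqref{eq:weight}, $\sum_\gamma\|G_\gamma\|<\infty$, and each $G_\gamma$ is compact by Rellich's lemma. Hence $G\in\cK(\cH,\cH)$. The $C^*$-algebra generated by $G$ contains $f(D)$ for all $f\in C_0(\RR)$, and so it contains $p$.
\end{proof}

In particular, $P_S=p\,\cK(\CC,\cH)$. By polar decomposition, $P_S$ is isomorphic to a direct summand of $\cA^n$ if and only if $VV^*=p$ for some $V\in\cK(\CC^n,\cH)$. It is free of rank $n$ if and only if one can also achieve $V^*V=1$.

\begin{proposition}\label{prop:exp}
The following hold for every $\Gamma$.
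\begin{enumerate}
\item[\rm(a)] $P_S$ is finitely generated and projective, and $t_p(R)$ decays exponentially.
\item[\rm(b)] A finite family $w$ in $L^2_S(X,E)$ whose tail decays exponentially is exponentially localised.
\item[\rm(c)] If $P_S$ is isomorphic to a direct summand of $\cA^n$, there is an exponentially localised Wannier frame with $n$ generators. If $P_S\cong\cA^n$, this frame is a Wannier basis.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $p\in\cK(\cH,\cH)$, there is a projection $\pi$ on $\cH$, of some finite rank $N$, with $\|p-p\pi p\|<1$. Apply Lemma~\ref{lem:lowdin} to the inclusion of $\ell^2(\Gamma,\pi\cH)$. It gives an exponentially local $V\in\cK(\CC^N,\cH)$ with $VV^*=p$, so $P_S$ is a summand of $\cA^N$. By \eqref{eq:weight}, $t_{V^*}=t_V$ decays exponentially. By \eqref{eq:tail}, so does $t_p$.

(b) Choose $0<\alpha<r$ with $e^{\alpha M}w_j\in L^2$. As $D^kw_j=(D^kp)w_j$, estimate \eqref{eq:weight} gives $e^{\alpha M}D^kw_j\in L^2$ for all $k$. Let $\cF'$ be a bounded neighbourhood of $\overline{\cF}$. For each $l$, interior elliptic estimates and Sobolev embedding give constants $C$ and $k_0$ with
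\[
\sup_{\gamma\cF}|\nabla^lw_j|^2\le C\sum_{k\le k_0}\|D^kw_j\|^2_{L^2(\gamma\cF')}.
\]
By invariance, they do not depend on $\gamma$. Multiplying by $e^{2\alpha L(\gamma)}$ and summing yields \eqref{eq:exploc}.

(c) Take $V_0\in\cK(\CC^n,\cH)$ with $V_0V_0^*=p$, and approximate it by an operator $T$ of finite propagation such that $\|p-TT^*\|<1$. Lemma~\ref{lem:lowdin} gives an exponentially local $V$ with $VV^*=p$. If $P_S\cong\cA^n$, then $\dim_\Gamma p=n$ and $V^*V=1$. The functions $w_j=V(\delta_e\otimes e_j)$ are exponentially localised by \eqref{eq:weight} and (b).
\end{proof}

\subsection{Comparison with literature}

For $\Gamma=\ZZ^d$, Prop.~\ref{prop:exp}(c) is the content of \cite{Kuchment}. In the opposite direction, \cite{LT} derives freeness from a Wannier basis contained in $L^2_\Gamma(X,E)$. For growth degree $d$, this covers (iii)$_s$ with $s>d/2$. The same strict inequality appears in the theorem of Rossi and Panati \cite{RP} on non-periodic bases in $\RR^d$, which builds on \cite{LT2} and is related to \cite{MMP,LS}. Bols \cite{Bols} recently proved that a local projection on the lattice $\ZZ^2$ has an exponentially localised non-periodic basis exactly when its Chern number vanishes. Our arguments use invariance throughout and make no claim about the non-periodic problem.

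At the endpoint $s=d/2$, the Wannier functions need not lie in $L^2_\Gamma(X,E)$. For $\ZZ^2$, the endpoint moment condition is treated in \cite{MPPT}, and optimal pointwise rates for $\ZZ^2$ and $\ZZ^3$ are found in \cite{BTY1,BTY2}. For $\ZZ^d$ in general, the natural tool is the inclusion $H^{d/2}\subset\mathrm{VMO}$ from the degree theory of Brezis and Nirenberg \cite{BN}. The argument of \S\ref{sec:tails} is a substitute for that theory which requires neither a Brillouin zone nor amenability.

For hyperbolic groups, the Haagerup inequality \cite{Harpe} gives $\rho(R)=O(R^{3/2})$, so \S\ref{sec:tails} only reaches $s=3/2$. To reach $s=1/2$, we use a commutator estimate modelled on the Fredholm module of a tree \cite{JV}. We combine it with a variant of the boundary arguments for the Novikov conjecture, cf.\ \cite{HR,EM}.

\section{Wannier functions with small tails}\label{sec:tails}

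The idea is to truncate a Wannier frame. There is no a priori bound on the operator norm of the truncation, but the frame identity supplies one.

\begin{theorem}\label{thm:tail}
Suppose that $\Gamma$ has subexponential decay. There is $R_0$, depending only on $p$, with the following property. If a Wannier frame $w$ with $n$ generators satisfies
\begin{equation}\label{eq:criterion}
\rho(2R)\,t_w(R)\le\tfrac13\qquad\text{for a single }R\ge R_0,
\end{equation}
then $P_S$ is isomorphic to a direct summand of $\cA^n$. If $w$ is a Wannier basis, then $P_S\cong\cA^n$.
\end{theorem}

\begin{proof}
By \eqref{eq:rho} and Prop.~\ref{prop:exp}(a),
\[
\sum_{k\ge0}\|p_{\le k+1}-p_{\le k}\|\le\sum_{k\ge0}\rho(k+1)\,t_p(k)<\infty .
\]
Thus the truncations of $p$ converge to $p$ in norm. Choose $R_0$ such that $\|p-p_{\le2R}\|\le\frac1{10}$ for all $R\ge R_0$.

Let $R$ be as in \eqref{eq:criterion}, and put $T=W_{\le R}\in\cK(\CC^n,\cH)$. Since $p=WW^*$, we have
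\[
p-TT^*=W(W-T)^*+(W-T)T^* .
\]
By \eqref{eq:two} and $\|W\|\le1$, this gives $\|p-TT^*\|_2\le(1+\|T\|)\,t_w(R)$. Now $TT^*$ has propagation at most $2R$, so $p_{\le2R}-TT^*=(p-TT^*)_{\le2R}$. Truncation does not increase $\|\cdot\|_2$. Hence \eqref{eq:rho} and \eqref{eq:criterion} imply
\begin{equation}\label{eq:boot}
\|p-TT^*\|\le\tfrac1{10}+\tfrac13\bigl(1+\|T\|\bigr).
\end{equation}
In particular $\|T\|^2\le\frac{11}{10}+\frac13(1+\|T\|)$, which forces $\|T\|<\frac32$. Substituting this bound into \eqref{eq:boot} gives $\|p-TT^*\|<\frac1{10}+\frac56<1$. Lemma~\ref{lem:lowdin} completes the proof.
\end{proof}

As $\rho(2R)^2\le|B_{2R}|$, this proves \eqref{eq:lower}.

\section{Hyperbolic groups and their boundaries}\label{sec:hyperbolic}

In this section $\Gamma$ is a non-elementary word-hyperbolic group. Let $Y$ be its Rips complex with a sufficiently large parameter. Its vertex set is $\Gamma$, and we compactify it by the Gromov boundary, $\oY=Y\cup\partial\Gamma$. We use the following known results.
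\begin{enumerate}
\item[(H1)] $Y$ is a cocompact model for the universal proper $\Gamma$-space \cite{MS}. The $\Gamma$-space $\oY$ is compact and metrisable, and it is equivariantly contractible for every finite subgroup of $\Gamma$ \cite{RS,EM}. If a sequence in $Y$ converges to a boundary point, then every sequence at bounded distance from it converges to the same point.
\item[(H2)] The assembly map $\mu\colon KK^\Gamma(C_0(Y),\CC)\to K_0(\cA)$ is bijective \cite{Lafforgue,MY}.
\item[(H3)] $\cA$ has stable rank one \cite{Raum}. Hence finitely generated projective modules with the same class in $K_0(\cA)$ are isomorphic \cite[\S6.5]{Blackadar}.
\end{enumerate}

Every nondegenerate representation of $C_0(Y)$ extends to $C(\oY)$. On $\ell^2(\Gamma,H)$, we let functions act by their values at the vertices. A bounded operator $T$ between two such representations is \emph{$\oY$-pseudolocal} if $fT-Tf$ is compact for all $f\in C(\oY)$. It is \emph{locally compact} if $fT$ and $Tf$ are compact for all $f\in C_0(Y)$. The $\oY$-pseudolocal operators are closed under products, adjoints and norm limits, and the locally compact ones among them form an ideal.

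By Kasparov's lemma \cite[\S5.4]{HR}, $T$ is $\oY$-pseudolocal if and only if $fTf'$ is compact whenever $f,f'\in C(\oY)$ have disjoint supports.

\begin{lemma}\label{lem:finprop}
If $T$ has finite propagation and commutes with $C_0(Y)$ modulo compact operators, then $T$ is $\oY$-pseudolocal.
\end{lemma}

\begin{proof}
Let $f,f'$ have disjoint supports in $\oY$. By (H1), the pairs of points of $Y$, one from each support, that lie within any given distance form a bounded set. Hence $fTf'=(\chi f)T(\chi f')$ for some $\chi\in C_c(Y)$, and this operator is compact.
\end{proof}

The exponent $1/2$ enters through the following estimate.

\begin{proposition}\label{prop:hankel}
A bounded invariant operator $W\colon\ell^2(\Gamma,\CC^n)\to\ell^2(\Gamma,H)$ with $t_W(R)=o(R^{-1/2})$ is $\oY$-pseudolocal.
\end{proposition}

\begin{proof}
It suffices to show that $1_IW1_{I'}$ is compact when $I,I'\subset\Gamma$ have disjoint closures in $\oY$. The Gromov product is bounded on $I\times I'$, since otherwise the two sets would accumulate at a common boundary point. By hyperbolicity, there is therefore a constant $c$ such that every geodesic from $h\in I'$ to $g\in I$ passes within distance $c$ of $e$. In particular,
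\begin{equation}\label{eq:gromov}
L(h^{-1}g)\ge L(g)+L(h)-2c .
\end{equation}

Let $I_i=\{g\in I: 2^i\le1+L(g)<2^{i+1}\}$, and define $I'_j$ likewise. The finite rank operator $W^{ij}=1_{I_i}W1_{I'_j}$ satisfies
\[
\|W^{ij}\|^2_{\rm HS}=\sum_\gamma N_{ij}(\gamma)\|W_\gamma\|^2_{\rm HS},\qquad N_{ij}(\gamma)=\#\{(g,h)\in I_i\times I_j':h^{-1}g=\gamma\}.
\]
Fix a geodesic $[e,\gamma]$. For a pair counted by $N_{ij}(\gamma)$, the translate $h[e,\gamma]$ is a geodesic from $h$ to $g$. Thus $h^{-1}$ lies within distance $c$ of $[e,\gamma]$. Its distances from the endpoints $e$ and $\gamma$ are $L(h)$ and $L(g)$. As $h$ determines the pair, we obtain $N_{ij}(\gamma)\le C2^{\min(i,j)}$, with $C$ independent of $i,j,\gamma$.

By \eqref{eq:gromov}, $N_{ij}(\gamma)=0$ unless $L(\gamma)\ge2^{\max(i,j)}-1-2c$. The hypothesis on $t_W$ now gives
\[
\|W^{ij}\|\le\varepsilon_{\max(i,j)}\,2^{-|i-j|/2},\qquad\text{where }\varepsilon_k\to0 .
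\]
For fixed $l$, the sum $\sum_{i-j=l}W^{ij}$ is an orthogonal direct sum of finite rank operators whose norms tend to zero. It is compact, with norm $O(2^{-|l|/2})$. Summing over $l\in\ZZ$ shows that $1_IW1_{I'}$ is compact.
\end{proof}

Let $j\colon C_0(Y)\to C(\oY)$ and $\iota\colon\CC\to C(\oY)$ be the inclusions. The next observation also underlies the Gysin sequence of \cite{EM}.

\begin{lemma}\label{lem:euler}
If $\bar x\in KK^\Gamma(C(\oY),\CC)$ satisfies $\iota^*\bar x=0$, then $j^*\bar x=0$.
\end{lemma}

\begin{proof}
By (H1), $\iota$ is an equivariant $KK$-equivalence for every finite subgroup. Such a morphism induces an isomorphism on $KK^\Gamma(B,\,\cdot\,)$ for each proper algebra $B$ \cite[\S4, \S7]{MN}. Taking $B=C_0(Y)$, we can write $[j]=z\otimes[\iota]$ with $z\in KK^\Gamma(C_0(Y),\CC)$. Then $j^*\bar x=z\otimes\iota^*\bar x=0$.
\end{proof}

\begin{theorem}\label{thm:hyp}
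If there is a Wannier basis $w$ with $n$ generators and $t_w(R)=o(R^{-1/2})$, then $P_S\cong\cA^n$.
\end{theorem}

\begin{proof}
By (H2), we can write $[P_S]-n[\cA]=\mu(x)$. By (H3), it suffices to show that $x=0$.

We recall the definition of $\mu$ \cite{BCH,Valette,Roe}. The class $x$ is represented by nondegenerate covariant representations $H_\pm$ of $C_0(Y)$ and an invariant operator $F\colon H_+\to H_-$ of finite propagation. This operator commutes with $C_0(Y)$ modulo compacts, and $F^*F-1$ and $FF^*-1$ are locally compact. The compactly supported vectors of $H_\pm$ complete to Hilbert $\cA$-modules $\cE_\pm$, with $\cE_\pm\otimes_\cA\ell^2(\Gamma)=H_\pm$. On these modules $F$ is unitary modulo compact module maps, and $\mu(x)$ is its index.

Applied to $\ell^2(\Gamma,H)$, the same completion gives $\cK(\CC,H)$. A compact map between any of these modules acts on the Hilbert spaces as a norm limit of finite sums of operators $\sum_\gamma|\gamma\xi\rangle\langle\gamma\eta|$, with $\xi,\eta$ compactly supported. It is therefore locally compact and, by Lemma~\ref{lem:finprop}, $\oY$-pseudolocal. The same lemma shows that $F$ is $\oY$-pseudolocal.

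The module map $\Phi=F\oplus0\colon\cE_+\oplus\cA^n\to\cE_-\oplus P_S$ has index zero. Hence, for some $k$, there is an invertible module map
\[
G\colon\cE_+\oplus\cA^{n+k}\longrightarrow\cE_-\oplus P_S\oplus\cA^k
\]
which differs from $F\oplus0$ by a compact module map. Indeed, choose a map $\Psi$ defined on some $\cA^l$ such that $(\Phi,\Psi)$ is surjective. Its kernel $\mathcal N$ is finitely generated and projective, with $[\mathcal N]=l[\cA]$. So $\mathcal N\oplus\cA^{l'}\cong\cA^{k}$ for some $l'$, where $k=l+l'$. Take $(\Phi,\Psi,0)$ as the first component of $G$, and the projection onto $\mathcal N\oplus\cA^{l'}\cong\cA^k$ as the second.

We now pass to Hilbert spaces, where $P_S$ becomes $L^2_S(X,E)\subset\ell^2(\Gamma,\cH)$. The operator $W^*$ maps $L^2_S(X,E)$ unitarily onto $\ell^2(\Gamma,\CC^n)$. Thus
\[
U_0=(1\oplus W^*\oplus1)\,G\colon\ H_+\oplus\ell^2(\Gamma,\CC^{n+k})\longrightarrow H_-\oplus\ell^2(\Gamma,\CC^{n+k})
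\]
is invariant and invertible. It is $\oY$-pseudolocal by Prop.~\ref{prop:hankel}, and it differs from $F\oplus0$ by a locally compact operator. Since $C_0(Y)$ acts compactly on $\ell^2(\Gamma,\CC^{n+k})$, the difference $U_0-(F\oplus1)$ is locally compact too. Consequently $U_0^*U_0-1$ is locally compact. The invariant unitary $U=U_0(U_0^*U_0)^{-1/2}$ is therefore $\oY$-pseudolocal and is a locally compact perturbation of $F\oplus1$.

It follows that $U$ defines a class $\bar x\in KK^\Gamma(C(\oY),\CC)$ with $j^*\bar x=x$. Restricted to the constant functions, this cycle is degenerate, because $U$ is an invariant unitary. So $\iota^*\bar x=0$, and Lemma~\ref{lem:euler} gives $x=0$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
The first statement and part (a) are contained in Prop.~\ref{prop:exp}. An exponentially localised basis has an exponentially decaying tail, so (ii) implies (iii)$_s$ for every $s$.

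If $\Gamma$ has subexponential decay and (ii) holds, then $\rho(2R)t_w(R)\to0$. The same is true if $|B_R|=O(R^d)$ and (iii)$_{d/2}$ holds, since then $\rho(2R)=O(R^{d/2})$. In both cases Thm.~\ref{thm:tail} gives (i), which proves (b) and (c).

An elementary hyperbolic group has $|B_R|=O(R)$, so for such groups (d) follows from (c). For all other hyperbolic groups, the remaining implication is Thm.~\ref{thm:hyp}.
\end{proof}

Prop.~\ref{prop:exp}(c) and Thm.~\ref{thm:tail} also give the analogue for frames.

\begin{corollary}
Let $\Gamma$ have subexponential decay, and let $n\in\NN$. The following are equivalent: $P_S$ is isomorphic to a direct summand of $\cA^n$; there is an exponentially localised Wannier frame with $n$ generators; there is a Wannier frame $w$ with $n$ generators and $\liminf_{R\to\infty}\rho(2R)t_w(R)<\frac13$.
\end{corollary}

\begin{remark}
For magnetic translations as in \cite[\S7]{LT}, the block $T(g,h)$ of an invariant operator equals $T_{h^{-1}g}$ up to a phase. This affects none of the estimates in \S\ref{sec:algebras}--\S\ref{sec:tails}. So Thm.~\ref{thm:main}(a)--(c) and the corollary also hold over twisted group $C^*$-algebras.
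\end{remark}

\section{Optimality of the decay conditions}\label{sec:examples}

We now prove Thm.~\ref{thm:sharp}. Most of the examples are first built as projections over $\cA$, so we begin by turning such projections into differential operators.

\subsection{From tight-binding models to Laplace type operators}

\begin{proposition}\label{prop:realise}
Suppose that $\Gamma$ is infinite and acts freely on $X$. Let $q\in\mathrm M_N(\cA)$ be an exponentially local projection. Then there are $E$, $D$ and $S$ as in the Basic Setup, with $D$ of Laplace type, and an exponentially local $V\in\cK(\CC^N,\cH)$ such that $V^*V=q$ and $VV^*=p$.
\end{proposition}

\begin{proof}
For a function $f$ on $X$, write $f^\gamma(x)=f(\gamma^{-1}x)$. Choose a self-adjoint $h\in\mathrm M_N(\cA)$ of finite propagation with $\|h-(1-2q)\|\le\frac14$. Choose bounded connected smooth domains $\Omega\Subset\Omega'$ and $0\le\beta\in C_c^\infty(\Omega)$ such that $\beta^\gamma\beta^{\eta}\not\equiv0$ whenever $h(\gamma,\eta)\ne0$.

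\emph{Step 1: orthogonal copies of $\Omega'$.} As the action is free, there are real $\theta_1,\dots,\theta_K\in C_c^\infty(X)$ with $\sum\theta_i^2=1$ near $\overline{\Omega'}$ and $\theta_i\theta_i^\gamma=0$ for $\gamma\ne e$. Put $s=(\theta_1,\dots,\theta_K)$. The sections $s^\gamma$ of $X\times\CC^K$ are pointwise orthogonal, and $s^\gamma$ has unit length near $\gamma\overline{\Omega'}$.

There is an invariant metric connection $\nabla$ for which each $s^\gamma$ is parallel on $\gamma\Omega'$. Locally one completes the relevant $s^\gamma$ to an orthonormal frame and declares it parallel, and then one patches over $X/\Gamma$. Let $E=X\times(\CC^K\otimes\CC^N)$.

\emph{Step 2: an almost flat band.} Let $\mu_1<\mu_2$ be the two lowest Dirichlet eigenvalues of $\Omega$, and put $\kappa=\mu_2-\mu_1$. Let $\phi$ be the normalised positive ground state, extended by zero. Choose $\chi\in C_c^\infty(\Omega',[0,1])$ with $\chi^{-1}(1)=\overline\Omega$. Given $\delta>0$, for all sufficiently large $\lambda$ and all $f\in H^1(\Omega')$ we have
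\begin{equation}\label{eq:well}
\int_{\Omega'}\bigl(|\dd f|^2+\lambda(1-\chi)|f|^2\bigr)\ge(\mu_1-\delta)\|f\|^2+\kappa\|f-\langle\phi,f\rangle\phi\|^2 .
\end{equation}
Otherwise, normalised counterexamples with $\lambda\to\infty$ would be bounded in $H^1(\Omega')$. By Rellich's lemma, a subsequence would converge in $L^2$ to a unit vector $f\in H^1_0(\Omega)$ with $\|\dd f\|^2\le\mu_1-\delta+\kappa\|f-\langle\phi,f\rangle\phi\|^2$. This contradicts the spectral theorem.

Take such a $\lambda\ge\mu_2$, and define
\[
D_0=\nabla^*\nabla-\mu_1+\lambda\Bigl(1-\sum_\gamma\chi^\gamma s^\gamma(s^\gamma)^*\Bigr),\qquad Jc=\sum_\gamma\phi^\gamma s^\gamma\otimes c(\gamma).
\]
The map $J\in\cK(\CC^N,\cH)$ is an isometry of finite propagation, and it is bounded into $H^1(X,E)$. The quadratic form $\fq_0$ of $D_0$ vanishes on $\ran J$.

For $u\in H^1(X,E)$, let $u_\gamma=(s^\gamma)^*u$ on $\gamma\Omega'$, and let $u'=u-\sum_\gamma1_{\gamma\Omega'}s^\gamma\otimes u_\gamma$. Bessel's inequality gives $|\nabla u|^2\ge\sum_\gamma1_{\gamma\Omega'}|\dd u_\gamma|^2$. The potential term equals $\lambda|u'|^2+\sum_\gamma1_{\gamma\Omega'}\lambda(1-\chi^\gamma)|u_\gamma|^2$. Summing \eqref{eq:well} over $\gamma$, we obtain
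\[
\fq_0(u)\ge-\delta\|u\|^2+\kappa\|(1-JJ^*)u\|^2 .
\]

\emph{Step 3: hopping.} The smooth invariant Hermitian potential
\[
Z=\sum_{h(\gamma,\eta)\ne0}\frac{\beta^\gamma\beta^\eta}{\int_X\beta^\gamma\beta^\eta\phi^\gamma\phi^\eta}\;s^\gamma(s^\eta)^*\otimes h(\gamma,\eta)
\]
satisfies $J^*ZJ=h$ and does not depend on $\delta$ or $\lambda$. Fix $\varepsilon>0$ with $\varepsilon(4\|Z\|^2+\|Z\|+\frac12)\le\kappa$, and take $\delta=\varepsilon/4$. Let $D=D_0+\varepsilon Z$, with quadratic form $\fq$, and let $Q=JqJ^*$.

If $u\in\ran Q$, then $\fq(u)\le-\frac34\varepsilon\|u\|^2$. If $u\in\ker Q\cap H^1$, write $u=Jc+u^\perp$ with $c=J^*u\in\ker q$. Then
\[
\fq(u)\ge-\delta\|u\|^2+\kappa\|u^\perp\|^2+\varepsilon\bigl(\tfrac34\|c\|^2-2\|Z\|\|c\|\|u^\perp\|-\|Z\|\|u^\perp\|^2\bigr)\ge\tfrac\varepsilon4\|u\|^2 .
\]

\emph{Step 4: the gap.} We use a two-subspace argument in the style of \cite{DK}. For $u$ in the domain of $D$,
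\[
\operatorname{Re}\langle Du,(1-2Q)u\rangle=\fq((1-Q)u)-\fq(Qu)\ge\tfrac\varepsilon4\|u\|^2 .
\]
So $0\notin\Spec(D)$, and $S=\Spec(D)\cap(-\infty,0)$ is compact and separated.

For $u\in\ran Q$ we have $-\frac34\varepsilon\|u\|^2\ge\fq(u)\ge(\min\Spec D)\|pu\|^2$, so $p$ is bounded below on $\ran Q$. A vector $u\in\ran p$ orthogonal to $p\ran Q$ lies in $\ker Q$. It satisfies $0\ge\fq(u)\ge\frac\varepsilon4\|u\|^2$ and hence vanishes. Thus $a=pJq$ maps $\ran q$ bijectively onto $\ran p$. By Lemma~\ref{lem:local} and Prop.~\ref{prop:CT}, $V=a(a^*a+1-q)^{-1/2}$ has the required properties.
\end{proof}

In this situation $P_S\cong q\cA^N$. If $v\colon\ell^2(\Gamma,\CC^n)\to\ell^2(\Gamma,\CC^N)$ is an invariant isometry onto $\ran q$, then $W=Vv$ defines a Wannier basis $w$. By \eqref{eq:tail}, there is $\alpha>0$ with
\begin{equation}\label{eq:transfer}
t_w(2R)\le t_v(R)+O(e^{-\alpha R}).
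\end{equation}
So it suffices to construct suitable $q$ and $v$.

\subsection{Crystallographic group examples}

Let $u$ be a matrix function on the Brillouin torus $\TT^d$, smooth outside a finite set $\Lambda$, such that
\begin{equation}\label{eq:sing}
|\nabla^lu(k)|\le C_l\operatorname{dist}(k,\Lambda)^{-l}\qquad\text{for all }l\ge0 .
\end{equation}
As a $\ZZ^d$-invariant operator, $u$ has $t_u(R)=O(R^{-d/2})$. To see this, let $\chi_R$ be a smooth cutoff at distance $1/R$ from $\Lambda$. Then $\|\chi_Ru\|_{L^2}=O(R^{-d/2})$ and $\|\nabla^d((1-\chi_R)u)\|_{L^2}=O(R^{d/2})$, and the claim follows from Parseval's identity.

\medskip
\noindent{\bf Case $\Gamma=\ZZ^d$, $d\notin\{1,3\}$.} Take $X=\RR^d$. The group $\pi_{d-1}(\mathrm U(2))$ is non-zero. It is $\ZZ$ for $d=2$, and for $d\ge4$ it is $\pi_{d-1}(S^3)\cong\pi_{d-1}(S^2)$, which is non-zero by \cite{IMW}. Use a smooth essential map $f\colon S^{d-1}\to\mathrm U(2)$ to glue the trivial rank two bundles over a small ball in $\TT^d$ and over its complement.

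The resulting bundle is the pullback of a non-trivial bundle on $S^d$ under the collapse map $\TT^d\to S^d$. The attaching map of the top cell of $\TT^d$ becomes null-homotopic after one suspension. By the Puppe sequence for maps into $B\mathrm U(2)$, the pullback is therefore non-trivial.

Represent the bundle by a projection, approximate this by a self-adjoint trigonometric polynomial, and apply holomorphic functional calculus. We obtain a smooth, exponentially local projection $q$ whose range is isomorphic to the bundle, so $q\cA^N$ is not free. The constant frame outside the ball continues into the punctured ball as $f(k/|k|)$. This gives an orthonormal frame $v$ of $\ran q$ satisfying \eqref{eq:sing}. By \eqref{eq:transfer}, $t_w(R)=O(R^{-d/2})$.

\medskip
\noindent{\bf Case $\Gamma=\ZZ^d\rtimes\ZZ_2$.} Let the generator $\sigma$ of $\ZZ_2$ act by inversion. Then $\Gamma$ acts freely on $X=\RR^d\times S^2$, with $\sigma$ acting antipodally on the sphere. Choose anticommuting Hermitian unitaries $c_1,\dots,c_d\in\mathrm M_n(\CC)$, and put
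\[
u(k)=\frac{\sum_jc_j\sin k_j}{(\sum_j\sin^2k_j)^{1/2}},\qquad\pi_\pm=\frac{1\pm\sigma}2,\qquad v=\begin{pmatrix}\pi_+\\ \pi_+u\end{pmatrix}.
\]
The self-adjoint unitary $u$ satisfies \eqref{eq:sing} and $\sigma u\sigma=-u$. Hence $u\pi_+u=\pi_-$ and $\pi_+u\pi_+=0$. It follows that $v^*v=1_n$ and $vv^*=q:=\pi_+\otimes1_{2n}$, and that $t_v(R)=O(R^{-d/2})$.

If $q\cA^{2n}$ were free, its rank would be $\dim_\Gamma q=n$. But $\Gamma$ is amenable, so its trivial representation extends to $\cA$, and this representation sends $q$ to a projection of rank $2n$. This completes the proof of Thm.~\ref{thm:sharp}(a).

\subsection{A Landau level on the hyperbolic plane}

We orthogonalise coherent states at critical density, as was done for the Euclidean plane in \cite{RZE}. For the existence of orthonormal orbits in Bergman spaces, see \cite{Jones,Abreu}.

Let $\Sigma=\HH^2/\Gamma$ have genus $g\ge2$. Let $\Theta$ be a square root of its canonical bundle, and fix $y\in\Sigma$. Give $\Theta$ and $\Theta\otimes\mathcal O(y)$ metrics of constant curvature, and let $E$ be the lift of $\Theta\otimes\mathcal O(y)$ to $X=\HH^2$. The operator $D=2\bar\partial^*\bar\partial$ on $E$ is the Landau Hamiltonian, shifted by a constant, with field strength $g/(2g-2)>\frac12$. We need two standard facts \cite{ComtetHouston,CH}.
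\begin{enumerate}
\item[(L1)] On $E$, the operator $\bar\partial$ is surjective in $L^2$, and $S=\{0\}$ is isolated in $\Spec(D)$.
\item[(L2)] On the lift of $\Theta$, the operator $\bar\partial$ is the chiral Dirac operator up to scale. The spectral measure of the latter is a multiple of $t\coth(\pi t)\,\dd t$. So the spectral subspace of $|\bar\partial|$ for $[0,\lambda]$ has von Neumann dimension $O(\lambda)$ as $\lambda\to0$.
\end{enumerate}

By (L1), $[P_S]$ is the image under assembly of the Dolbeault class of $\Theta\otimes\mathcal O(y)$ in $K_0(\Sigma)$. By Riemann--Roch, this class is not a multiple of the class of a point, since its pairing with a line bundle depends on the degree. The point class assembles to $[\cA]$, so (H2) shows that $P_S$ is not free. The $L^2$-index theorem \cite{Atiyah} gives $\dim_\Gamma p=g+(1-g)=1$.

Fix a lift $\tilde y$ of $y$ and an isometry $E_{\tilde y}\cong\CC$. For $u\in L^2_S(X,E)$, put $(\ev u)(\gamma)=(\gamma^{-1}u)(\tilde y)$. By the mean value property, $\ev$ is the restriction of $J^*$ for some $J\in\cK(\CC,\cH)$ of finite propagation. The operator $a=pJ$ is exponentially local, and $a^*=\ev\circ\,p$. Let $e_\lambda\le p$ be the spectral projection for $[0,\lambda]$ of $|a^*|$ acting on $L^2_S(X,E)$. We claim that
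\begin{equation}\label{eq:density}
\dim_\Gamma e_\lambda=O(\lambda).
\end{equation}

Let $\sigma$ be the lift of the section of $\mathcal O(y)$ with a simple zero at $y$. Let $\beta$ be a smooth section of $E$ supported in a small disc about $\tilde y$, holomorphic near $\tilde y$, with $\beta(\tilde y)=1$. For $u\in L^2_S(X,E)$, the formula
\[
u'=\frac1\sigma\Bigl(u-\sum_\gamma(\ev u)(\gamma)\,\gamma\beta\Bigr)
\]
defines a smooth section of the lift of $\Theta$. The map $u\mapsto u'$ is invariant, and it is bounded by the maximum principle near the zeros of $\sigma$. Moreover, $\|\bar\partial u'\|\le C\|\ev u\|$ and $\|u\|\le C(\|u'\|+\|\ev u\|)$.

For small $\lambda$ and $u\in\ran e_\lambda$, we deduce $\|u\|\le2C\|u'\|$ and $\|\bar\partial u'\|\le2C^2\lambda\|u'\|$. Composing $u\mapsto u'$ with the spectral projection of $|\bar\partial|$ for $[0,2C^2\lambda]$ thus gives a bounded invariant map which is injective on $\ran e_\lambda$. Now (L2) implies \eqref{eq:density}.

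In particular $e_0=0$, so the polar part $W$ of $a$ satisfies $WW^*=p$. By \eqref{eq:dim}, $W^*W=1$, and $w=W\delta_e$ generates a Wannier basis. The spectral measure $\nu$ of $|a|$ at $\delta_e$ satisfies $\nu([0,\lambda])=\dim_\Gamma e_\lambda=O(\lambda)$. Put
\[
b=\begin{pmatrix}0&a^*\\a&0\end{pmatrix},\qquad\psi(x)=\frac2\pi\int_0^x\frac{\sin t}t\,\dd t .
\]
Then $w=\sign(b)\delta_e$ and $|\psi(x)-\sign x|\le C/(1+|x|)$. Hence
\[
\|w-\psi(Rb)\delta_e\|^2\le C^2\int(1+Rx)^{-2}\,\dd\nu(x)=O(R^{-1}).
\]
The Taylor coefficients of $\psi$ are dominated by those of the exponential function. So \eqref{eq:weight} gives $\|e^{\alpha M}\psi(Rb)\delta_e\|\le e^{R\|b(-i\alpha)\|}$ for small $\alpha>0$. With $C'=(1+\|b(-i\alpha)\|)/\alpha$, the part of $\psi(Rb)\delta_e$ outside $B_{C'R}$ has norm at most $e^{-R}$. Therefore $t_w(C'R)=O(R^{-1/2})$, which proves Thm.~\ref{thm:sharp}(b).

This Wannier function has finite moments of every order less than one. By Thm.~\ref{thm:main}(d), no Wannier basis of the Landau level has a finite first moment.

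\subsection{A solvable counterexample}

Let $\Gamma=\ZZ^2\rtimes_B\ZZ$ with $B=\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$. This group acts freely and cocompactly on $X=\mathrm{Sol}$. Take the operators $q$ and $v$ constructed above for $\ZZ^2$, and regard them as $\Gamma$-invariant operators by setting their blocks equal to zero outside $\ZZ^2$. The projection $q$ is still exponentially local, since it comes from an operator of finite propagation by holomorphic functional calculus.

As $\det B=1$, the matrix $B$ acts trivially on $K^0(\TT^2)$. By the Pimsner--Voiculescu sequence \cite{PV}, the map $K^0(\TT^2)\to K_0(C^*_r(\Gamma))$ is injective. The bundle $\ran q$ has non-zero Chern number, so $q\cA^N$ is not free, nor even stably free.

On the other hand, $\ZZ^2$ is exponentially distorted in $\Gamma$:
\begin{equation}\label{eq:distort}
L(m)\le C\log(2+|m|)\qquad\text{for }m\in\ZZ^2 .
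\end{equation}
We recall the reason. Let $\lambda>1$ be the larger eigenvalue of $B$. Then $B^je_1=\lambda^j\xi_++\lambda^{-j}\xi_-$ for suitable non-zero eigenvectors $\xi_\pm$. Expand both eigencoordinates of $m$ in base $\lambda$. This writes $m$ as $\sum_{|j|\le l}c_jB^je_1$ plus a bounded remainder, with bounded integer digits $c_j$ and $l=O(\log(2+|m|))$. By Horner's scheme, the sum is a word of length $O(l)$.

With respect to the word length of $\ZZ^2$, the tail of $v$ is $O(R^{-1})$. By \eqref{eq:distort}, its tail with respect to the word length of $\Gamma$ is $O(e^{-R/C})$. Prop.~\ref{prop:realise} and \eqref{eq:transfer} now give a Laplace type Hamiltonian on $\mathrm{Sol}$ with $P_S\cong q\cA^N$ and a Wannier basis whose tail decays exponentially. This basis is exponentially localised by Prop.~\ref{prop:exp}(b), which proves Thm.~\ref{thm:sharp}(c).

\end{document}
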